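# Non-Adjacency Is EMITL: The Timed Regular Part of 2-Way 1-ATA-rfl and Its Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishna, Madnani, Mazo and Pandya proved that 2-way 1-clock alternating timed automata with reset free loops (2-way 1-ATA-rfl) are equivalent to the logics PnEMTL and GQMSO, and that the same holds for their decidable non-adjacent fragments. We show that the non-adjacent fragments coincide with Wilke's logic EMITL, and that their first-order version coincides with Q2MLO. This settles two questions of those authors. We then determine which properties of the unrestricted formalisms a timed automaton can evaluate. For a single modality, they are exactly the non-adjacent ones up to equivalence, and the condition is decidable. For arbitrary formulae, including those of FO[<,+1], they are exactly the properties expressible in EMITL with one extra predicate, computed by a fixed one-clock deterministic automaton. This predicate cannot be removed.

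## 1 Introduction and Related Work

The theorems of Büchi and Kamp show that temporal, classical and automata-based descriptions of word languages lead to the same few classes. In real time, many more classes have been proposed, and it is often unclear which of them differ.

Krishna, Madnani, Mazo and Pandya [9, Theorem 1] proved that 2-way 1-ATA-rfl, PnEMTL and GQMSO are equally expressive over finite timed words, and that so are their *non-adjacent* (NA) fragments. Non-adjacency generalizes the non-punctuality of MITL [2] and restores decidability. It allows one anchor to constrain many positions by different intervals, whereas a modality of EMITL [14] or a quantifier of Q2MLO [4] constrains just one. Questions 2 and 3 of [9] ask whether this adds expressive power.

Our first result is that it does not:

$$\text{NA-2-way 1-ATA-rfl}\cong\text{NA-PnEMTL}\cong\text{NA-GQMSO}\cong\text{EMITL}\cong\text{EMITL}_{0,\infty}.\tag{1}$$

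Similarly, NA-GQMLO ≅ Q2MLO. The equivalences between logics also hold for their future fragments.

Our second result is a converse. Call a formula *timed regular* if a nondeterministic timed automaton can compute its truth value at all positions. Every non-adjacent formula is timed regular, and one may ask whether a weaker restriction would capture more such properties. For single modalities it would not (Theorem 2). For nested formulae it would (Theorem 4), and one fixed predicate accounts for the whole difference (Theorem 3). For every formula $\varphi$ of GQMSO or FO[<,+1],

$$\varphi\text{ is timed regular}\iff\varphi\text{ is expressible in EMITL}[\mathsf{beat}].\tag{2}$$

Here $\mathsf{beat}$ marks the first position, then the first position at least one time unit later, and so on.

The reduction of NA-PnEMTL to $\text{EMITL}_{0,\infty}$ in [10] preserves satisfiability only. Ho [5] proved $\text{EMITL}\cong\text{EMITL}_{0,\infty}$. The work closest to (1) is by Ho and Madnani [7,8]. In [8] they express in EMITL the existence of a regular pattern inside *one* non-punctual interval. We borrow from [5,8] the idea that long gaps are few and can be counted from the anchor. Ho et al. [6] proved that unilateral TPTL, MITL with past and Pnueli modalities, and Q2MLO are equivalent. Equation (1) covers arbitrary non-adjacent sets of intervals and arbitrary MSO conditions linking the witnesses.

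We know of no earlier characterization like (2). It concerns translation into timed automata. Decidability over finite words extends further, to partially adjacent formulae [11].

## 2 Preliminaries

### 2.1 Timed Words, Timed Automata and Types

A timed word is a sequence $\rho=(a_1,\tau_1)\dots(a_n,\tau_n)$ with $n\ge1$, letters from a finite alphabet, and $0=\tau_1\le\dots\le\tau_n$. Variables range over positions, and timing constants are integers.

- The *bit* of a position $x$ records whether $x>1$ and $\tau_x=\tau_{x-1}$.
- A *retiming* of $\rho$ is a timed word with the same letters and bits.
- The *$k$-comparison* of a pair $(x,y)$ is the list of signs of $\tau_y-\tau_x-c$ for integers $|c|\le k$.

Timed automata [1] are one-way and nondeterministic, with any number of clocks and no silent transitions. Their languages are closed under union, intersection and projection, and erasing the timestamps gives a regular language.

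A formula $\varphi(t)$ is **timed regular** if a timed automaton accepts exactly the timed words annotated at every position with the truth value of $\varphi$. For a sentence, this says that both its language and the complement are accepted by timed automata.

The *$q$-type* of a structure is the set of MSO sentences of quantifier rank at most $q$ that it satisfies. For first-order logics we use first-order types. We need the standard composition theorem (see [12]): there are finitely many $q$-types, each is definable, and the type of a structure defined without quantifiers in a disjoint union is computable from the types of the parts. In particular, the $q$-types of words form a finite monoid.

### 2.2 GQMSO and Non-Adjacency

GQMSO [9] extends MSO[<] recursively with unary predicates, which we call *blocks*:

$$\psi(t)=Q_1t_1\in t+I_1\ \dots\ Q_kt_k\in t+I_k.\ \phi(t,t_1,\dots,t_k).$$

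Here $Q_j\in\{\exists,\forall\}$, the guard $t_j\in t+I_j$ means $\tau_{t_j}-\tau_t\in I_j$, and $\phi$ has no other free variables. The variable $t$ is the *anchor*. The nesting depth of blocks is the *metric depth*. GQMLO is the first-order fragment. Q2MLO further allows only one quantifier per block, with a non-punctual interval.

A formula is *non-adjacent* if all its blocks are existential and no integer $d\neq0$ is both a left and a right endpoint of intervals of the same block. The exception for $0$ is made in [10] but not in [9]. Theorem 1 holds with either convention, as EMITL satisfies the stricter one.

A formula $\varphi(t)$ is *future* if its quantifiers range over positions $\ge t$, and the same holds recursively in each block relative to its anchor.

Let $\text{GQMSO}^+$ be the closure, under Boolean operations and first-order quantifiers, of the atoms $\tau_y-\tau_x\in I$ and the GQMSO formulae without free set variables. It contains FO[<,+1], and hence MTL and TPTL with past.

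### 2.3 EMITL and Upper-Bound Quantifiers

An EMITL modality is given by a non-punctual interval $I$, a finite set of subformulae and a finite automaton. It holds at $x$ if, for some $y\ge x$ with $\tau_y-\tau_x\in I$, the automaton accepts the truth values of the subformulae on $x,\dots,y$. Past modalities are symmetric. In $\text{EMITL}_{0,\infty}$ each interval starts at $0$ or is unbounded.

We work with an intermediate logic, UMSO. It extends MSO[<] with the bit predicate and, recursively, with the unary predicates

$$\exists y\,\big(x\le y\ \wedge\ \tau_y-\tau_x\prec c\ \wedge\ \theta(x,y)\big),\qquad {\prec}\in\{<,\le\},\ c\ge1,\tag{3}$$

and their mirror images. UFO is its first-order fragment. The bit of $x$ abbreviates a formula with one future block, anchored at $x-1$, with interval $(0,\infty)$.

Let $f(x)$ be the first position with timestamp at least $\tau_x+1$, if there is one. The predicate $\mathsf{beat}$ holds at $1,f(1),f(f(1)),\dots$. We write $\mathcal L[\mathsf{beat}]$ for a logic $\mathcal L$ with this extra atom.

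**Lemma 1.**

1. $\text{UMSO}\subseteq\text{EMITL}_{0,\infty}\subseteq\text{EMITL}\subseteq\text{NA-GQMSO}$ and $\text{UFO}\subseteq\text{Q2MLO}\subseteq\text{NA-GQMLO}$. The translations preserve future formulae.
2. Every formula $\varphi(t)$ of $\text{UMSO}[\mathsf{beat}]$ is timed regular.

*Proof.* (1) Only the first inclusion needs comment. Treat inner predicates as letters. For $x\le y$, an MSO formula $\theta(x,y)$ is a finite disjunction of conjunctions of three regular conditions: on the prefix before $x$, on the factor $[x,y]$, and on the suffix after $y$. The outer two are expressed at $x$ and $y$ with the interval $[0,\infty)$, and the middle one carries the timing constraint. Unary formulae are the case $x=y$. Future formulae need no prefix condition.

(2) Bits and beats are computed with one clock each, and untimed formulae by finite automata. By product and projection, it remains to treat (3) with untimed $\theta$.

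Let $y(x)$ be the least $y\ge x$ satisfying $\theta(x,y)$. If $x\le z<y(x)$, then in a given word $y(x)$ is determined by the type of the prefix up to $z$ with $x$ marked. So the intervals $[\min\{x:y(x)=y\},\,y]$ have bounded overlap. Their right ends can therefore be coloured with boundedly many colours so that $y(x)$ is always the first position of its colour from $x$ onwards.

The automaton guesses a colouring with this regular property. It then only has to test the time to the next position of a given colour. Such event-clock tests, and their past versions, can be simulated by timed automata [3]. ∎

## 3 Sparse Sets of Positions

A set of positions is *$d$-sparse* if at most $d$ of its elements have timestamps in any interval $[T,T+1)$. A set depending on the word is *sparse* if one $d$ works for all words. Let $\mathrm{cl}_k(\Theta)$ be $\Theta$ together with all $x,x+1$ such that some element of $\Theta$ has different $k$-comparisons with $x$ and with $x+1$.

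In the next lemma, "definable" refers to any one of UFO, UMSO and $\text{UMSO}[\mathsf{beat}]$.

**Lemma 2.** Let $\Theta$ be sparse. Then $\mathrm{cl}_k(\Theta)$ is sparse. If $\Theta$ is definable, so are $\mathrm{cl}_k(\Theta)$ and the relations "$y\in\Theta$ and $\tau_y-\tau_x\sim c$", for $c\in\mathbb Z$ and ${\sim}\in\{<,=,>\}$.

*Proof.* Let $\Theta$ be $d$-sparse. An added pair inside $[T,T+1)$ comes from some $\theta\in\Theta$ and $|c|\le k$ with $\tau_\theta+c\in[T,T+1)$. There are at most $d(2k+1)$ choices of $(\theta,c)$, and each gives at most two pairs. Pairs crossing the ends of the interval add at most two positions.

Let $x\le y$, $y\in\Theta$ and $c\ge1$. Then $\tau_y-\tau_x\prec c$ iff, for some $j\le d(c+1)$, the position $y$ is the $j$-th element of $\Theta$ from $x$ onwards and $x$ satisfies "the $j$-th element of $\Theta$ from here is at distance $\prec c$". The last condition has the form (3). The remaining cases follow by symmetry, negation and the bit predicate. These relations define $\mathrm{cl}_k(\Theta)$. ∎

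Let $M$ be a finite monoid. Say that $v\in M$ is **absorbed** by $(a,b)$ if some $e\in M$ satisfies

$$ave=a\qquad\text{and}\qquad evb=b.$$

It is then also absorbed by $(a'a,bb')$ for all $a',b'$.

Given a sequence $m_1,\dots,m_n$ in $M$, colour each $j\in\{0,\dots,n\}$ by $(m_1\cdots m_j,\ m_{j+1}\cdots m_n)$. Call $j\ge1$ a *break* if $j-1$ is the last index of its colour.

**Lemma 3.** There are at most $|M|^2$ breaks. If $[i,j]$ contains no break, then $m_i\cdots m_j$ is absorbed by $(m_1\cdots m_{i-1},\ m_{j+1}\cdots m_n)$, with $e=m_{j+1}\cdots m_l$ for some $l\ge j$.

*Proof.* There are $|M|^2$ colours. Let $l$ be the last index with the colour of $i-1$. Then $l\ge j$, since otherwise $l+1$ is a break in $[i,j]$. Equality of the two colours gives $ave=a$ and $veb'=b'$, where $b'=m_{l+1}\cdots m_n$. As $b=eb'$, we get $evb=b$. ∎

The next lemma says that a run of a timed automaton depends on only a sparse set of timestamps.

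**Lemma 4.** Let $\varphi(t)$ be timed regular. There are a constant $C$ and a morphism $g$ from words of (letter, bit) pairs to a finite monoid with the following property. Every timed word has a $C$-sparse set $S$, containing its first and last position, such that:

- **(a)** A retiming that fixes the timestamps of $S$ changes no truth value of $\varphi$.
- **(b)** Suppose that disjoint factors avoiding $S$ are replaced by factors with the same $g$-images, giving a timed word in which all other positions keep their timestamps and bits. Then $\varphi$ keeps its value at those other positions.

*Proof.* Take an automaton for $\varphi$ with constants at most $K\ge1$, and view the annotation as its output. Fix an accepting run, and regard all clocks as reset at position $1$. Call the intervals $[j,j+1)$, $j\in\mathbb N$, *units*. Let $S_0$ contain, for each unit, its first and last position and the first and last reset of each clock in it. Put $S=\mathrm{cl}_K(S_0)$, which is sparse by Lemma 2.

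The *status* of a clock is the set among $\{0\},(0,1),\{1\},\dots,\{K\},(K,\infty)$ that contains its value. Consider a nonempty gap between consecutive elements $x<y$ of $S$. Both lie in the same unit. A clock not reset in this unit up to $x$ is not reset in the gap. Its last reset is in $S_0$, so its status is constant and different from $\{0\}$ throughout $[\tau_x,\tau_y]$. Every other clock stays below $1$.

On the gap, the run therefore follows a fixed finite automaton $B$ reading letters and bits. It stores the location, the statuses, and the set of clocks reset in the gap so far. A positive delay turns the status $\{0\}$ into $(0,1)$ and changes no other status. Let $g$ be the transition morphism of $B$, with a flag distinguishing the empty word.

In both (a) and (b), every gap keeps its $g$-image. Choose paths of $B$ with the same endpoints as before, keeping all transitions outside the replaced factors. A clock reset in a new gap was also reset in the old one, so it has resets in that unit at or before $x$ and at or after $y$. Hence the first and last resets in each unit do not move.

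By induction along the word, the statuses stored by $B$ are the true ones, and the statuses at $S$ are as before. We obtain an accepting run, and the output of every accepting run is correct. ∎

## 4 Expressive Equivalences

**Theorem 1.** The equivalences (1) hold, and $\text{NA-GQMLO}\cong\text{Q2MLO}$. The translations are effective. Future formulae of NA-GQMSO and NA-GQMLO translate into future formulae of $\text{EMITL}_{0,\infty}$ and Q2MLO, respectively.

**Theorem 2.** A block of metric depth one, with arbitrary intervals, is equivalent to an EMITL formula iff it is timed regular. This property is decidable.

Thus NA-PnEMTL equals EMITL whether past modalities are allowed in both or in neither. Moreover, any temporal logic whose modalities are timed regular blocks of depth one is contained in EMITL.

To prove both theorems, fix a block $\psi(t)$ of metric depth one, with finite endpoints in $[-K,K]$, $K\ge1$. A *factorization* is an untimed word written as

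$$u_{-K}\,v_{-K}\,u_{-K+1}\cdots u_K\,v_K\,u_{K+1},$$

with a marked position $t$ in $v_0$. Other factors may be empty. Let $\Phi$ be the truth value of $\psi$ when the positions of $v_c$ are regarded as being at offset $c$ from $t$, and those of $u_c$ at offset $c-\frac12$.

Let $h$ be the morphism onto the monoid $M$ of $q$-types, where $q$ is the quantifier rank of $\psi$. By composition, $\Phi$ depends only on the types of the factors, with the mark included for $v_0$.

We say that $v_c$ *is absorbed* if $h(v_c)$ is absorbed by $(h(u_c),h(u_{c+1}))$. An empty $v_c$ is always absorbed. A *shift at* $d\ne0$ empties $v_d$, by appending it to $u_d$ or prepending it to $u_{d+1}$.

Call $\psi$ **stable** if no shift changes $\Phi$ on a factorization in which every $v_c$ is absorbed. This is a condition on finitely many types, so it is decidable. We will show that it is equivalent to both properties in Theorem 2.

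### 4.1 Critical Instants and Frames

An *instant* is a maximal factor of simultaneous positions, represented in formulae by its first position. In this subsection we number the instants $1,\dots,n$, with times $T_1<\dots<T_n$, and add sentinels $0$ and $n+1$. We write $h(x,y)$, $h[x,y]$ and so on for the types of open and closed intervals of instants, and $h(z)$ for the type of the instant $z$.

Let $\omega(x)$ be the type of the factor with times in $(T_x,T_x+1)$, and let $\omega(0)=1$. A pair $x<y$ is **wide** if $h(x,y)\in\omega(x)M$. Wideness is a definable substitute for being at least one time unit apart:

- **(W1)** A pair $x<y$ is wide if $x=0$, $y=n+1$, or $T_y-T_x\ge1$.
- **(W2)** If $(x,y)$ is wide, $x'\le x$ and $y\le y'$, then $(x',y')$ is wide. Indeed, $h(x',y')\in h(x',x]\,\omega(x)M\subseteq\omega(x')M$.
- **(W3)** Wideness is definable. Indeed, $m\in\omega(x)M$ iff $m\in h(x,y]M$ for every instant $y\ge x$ with $T_y-T_x<1$. For each $m$, this is the negation of a future predicate (3).

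An instant $z$ is **critical** if there are wide pairs $(x,z)$ and $(z,y)$ such that $h(z)$ is not absorbed by $(h(x,z),h(z,y))$. By (W3), the set of critical instants is definable.

**Lemma 5.** Every interval $[T,T+1)$ contains at most $|M|^3$ critical instants.

*Proof.* Let $\ell$ be the last instant in the interval. The ideals $Mh[z,\ell]M$ increase with $z$. So the instants in the interval split into at most $|M|$ stretches on which this ideal is constant. Let $p$ be the first instant of a stretch, and let $z$ be a critical instant in it, with witnesses $x,y$.

Since $(z,y)$ is wide, $h(z,y)\in h(z,\ell]M$. We claim that also $h(x,z)\in Mh[p,z)$.

This is clear if $x<p$. Otherwise put $m=h(x,z)$ and $m'=h[p,x]$, so that $h[p,z)=m'm$. The pair $(x,z)$ is wide and $x+1$ lies in the stretch, so

$$m\in h(x,\ell]M\subseteq Mh[p,\ell]M\subseteq Mm'mM.$$

Write $m=\alpha m'm\beta$. Iterating gives $m=(\alpha m')^km\beta^k$, and we choose $k\ge1$ with $(\alpha m')^k$ idempotent. Then $m=(\alpha m')^km\in Mm'm$, which proves the claim.

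It follows that $h(z)$ is not absorbed by $(h[p,z),h(z,\ell])$. By Lemma 3, $z$ is one of the at most $|M|^2$ breaks of $h(p),\dots,h(\ell)$. ∎

A **frame** is a tuple $(p_c)_{|c|\le K}$ in $\{\frac12,1,\frac32,\dots,n+\frac12\}$ such that $(\lfloor p_{c-1}\rfloor,\lceil p_c\rceil)$ is wide for $-K\le c\le K+1$. Here $p_{-K-1}=0$ and $p_{K+1}=n+1$. A frame cuts the word into factors: $u_c$ consists of the instants strictly between $p_{c-1}$ and $p_c$, and $v_c$ is the instant $p_c$, or is empty if $p_c$ is not an integer.

The *true frame* of $t$ takes $p_c$ to be the instant at time $\tau_t+c$. If there is none, it takes the half-integer separating the earlier instants from the later ones. This is a frame by (W1), and its value of $\Phi$ is $\psi(t)$.

A frame is **admissible** for $t$ if $p_0$ is the instant of $t$ and

$$\operatorname{sign}(z-p_c)=\operatorname{sign}(T_z-\tau_t-c)\qquad\text{for all critical } z \text{ and all } |c|\le K.$$

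The true frame is admissible. Let $\psi^*(t)$ say that some admissible frame satisfies $\Phi$. A frame is coded by boundedly many positions and a finite case distinction. So (W3) and Lemmas 2 and 5 make $\psi^*$ a UMSO formula, and a UFO formula if $\psi$ is first-order.

**Lemma 6.** Any two admissible frames are joined by a sequence of admissible frames in which each step changes one $p_d$, $d\ne0$, by $\frac12$. Each step, read in one of the two directions, is a shift of an absorbed $v_d$.

*Proof.* Let $P,P'$ be admissible, and let $Q$ be their coordinatewise maximum. By (W2), $Q$ is a frame. It is admissible because the admissibility conditions concern one coordinate at a time.

Starting from $P$, raise $p_K$ to its value in $Q$ in half steps, then $p_{K-1}$, and so on. While $p_d$ is being raised, the pair on its left contains the corresponding pair of $P$, and the pair on its right contains that of $Q$. Both are wide by (W2). The admissible values of each coordinate form an interval, so all intermediate frames are admissible. The same argument joins $P'$ to $Q$.

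In each step, one of the two values of $p_d$ is an instant $z$. The sign of $z-p_d$ changes, so $z$ is not critical. The pairs on both sides of $z$ are wide, so $v_d$ is absorbed. ∎

### 4.2 Non-Adjacent Blocks

**Lemma 7. NA-GQMSO ⊆ UMSO and NA-GQMLO ⊆ UFO.** The translations preserve future formulae.

*Proof.* By induction on metric depth, treating inner blocks as letters, it suffices to translate a non-adjacent block $\psi$ of depth one. We show that $\psi\equiv\psi^*$. By Lemma 6, it is enough that shifting an absorbed $v_d$ preserves $\Phi$.

Fix the other factors, and write $\Phi(a,v,b)$ for the value when $u_d,v_d,u_{d+1}$ have types $a,v,b$. Suppose that $d$ is not a left endpoint of any interval of $\psi$. Moving a position from $u_{d+1}$ to $v_d$, or from $v_d$ to $u_d$, preserves every guard that it satisfies. As $\psi$ is existential, such moves can only turn $\Phi$ from false to true. This holds on all words. So if $ave=a$ and $evb=b$, then

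$$\Phi(a,1,vb)\le\Phi(a,v,b)\le\Phi(av,1,b)=\Phi(av,1,evb)\le\Phi(ave,1,vb)=\Phi(a,1,vb).$$

All these values are therefore equal. If $d$ is a left endpoint, it is not a right endpoint, and the same chain holds with the inequalities reversed.

If $\psi$ is future, apply the construction to the suffix starting at $t$. The only timed predicates used are the bits, the future predicates in (W3), and "the $j$-th critical instant of the suffix is at distance $\prec c$ from $t$". So the result is a future formula. ∎

Lemmas 1 and 7, together with the equivalence of the three non-adjacent formalisms [9, Theorem 1], prove Theorem 1.

### 4.3 Arbitrary Blocks

**Lemma 8.** A stable block is equivalent to a UMSO formula.

*Proof.* We distinguish two cases, which is a definable distinction by Lemma 2.

Suppose that a critical instant $z$ has time $\tau_t+c$ with $|c|\le K$. Then $\tau_x-\tau_t=\tau_x-T_z+c$ for all $x$. So Lemma 2 defines every guard of $\psi$ from $z$.

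Otherwise no coordinate of an admissible frame is a critical instant. Hence every $v_c$ is absorbed in every admissible frame. Stability and Lemma 6 give $\psi(t)\Leftrightarrow\psi^*(t)$. ∎

**Lemma 9.** A timed regular block is stable.

*Proof.* Take a factorization in which every $v_c$ is absorbed, with witnessing words $e_c$. Let $C\ge1$ be as in Lemma 4, and put $\varepsilon=1/(4C)$. Replace each $v_c$ by $(v_ce_c)^Cv_c$. Place copy $j$ of $v_c$, for $0\le j\le C$, at time $c+j\varepsilon$. Place the following copy of $e_c$ at time $c+(j+\frac12)\varepsilon$, and $u_c$ at time $c-\frac12$. Translate all times so that the word starts at $0$.

Let $t_j$ be the copy of $t$ in copy $j$ of $v_0$. The factor at offset exactly $c$ from $t_j$ is $v_c$. The factor between offsets $c-1$ and $c$ is

$$(e_{c-1}v_{c-1})^{C-j}\,u_c\,(v_ce_c)^j,$$

which has type $h(u_c)$. The two outermost factors likewise keep their types. So $\psi(t_j)$ is the value of $\Phi$ on the given factorization.

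Moving copy $j$ of $v_d$ by $\pm\varepsilon/4$ is a retiming, after which $\psi(t_j)$ is the value of $\Phi$ on the corresponding shifted factorization. The $C+1$ copies of $v_d$ lie within less than one time unit, so one of them avoids the set $S$ of Lemma 4. By Lemma 4(a), the two values agree. ∎

Every EMITL formula is timed regular by Lemmas 1 and 7. Lemmas 8 and 9 close the cycle of implications and prove Theorem 2.

## 5 Timed Regular Formulae

**Theorem 3.** A formula $\varphi(t)$ of $\text{GQMSO}^+$ is timed regular iff it is equivalent to a formula of $\text{EMITL}[\mathsf{beat}]$.

**Theorem 4.** There is a GQMLO sentence of metric depth two whose language is accepted by a deterministic timed automaton but is not definable in EMITL.

In particular, let $L$ be defined by a 2-way 1-ATA-rfl or in FO[<,+1]. Then $L$ and its complement are both accepted by timed automata iff $L$ is definable in $\text{EMITL}[\mathsf{beat}]$. This fails without $\mathsf{beat}$.

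The "if" part of Theorem 3 follows from Lemmas 1 and 7. For the converse, we construct a definable sparse set and show that $\varphi$ depends only on comparisons involving it. Any other comparison can be copied many times. The formula cannot tell the copies apart, while a run inspects only boundedly many of them.

### 5.1 Locality

We stack unit intervals on top of each other, as in time-bounded verification [13]. Fix $K\ge1$ and a real $\gamma$. The *row* of a position $x$ is $\lfloor\tau_x-\gamma\rfloor$. The *$b$-window* of a word is the structure on its positions in rows $-b,\dots,b$, with order, letters, row predicates and $K$-comparisons.

Let $\rho,\rho'$ have the same length and the same row at every position. For $0\le a\le b$, write $\rho\approx^{a,b}_q\rho'$ if:

- every position outside rows $-a,\dots,a$ has the same letter in both words, and the same $K$-comparisons with all positions;
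- the two $b$-windows have the same MSO $q$-type.

Free variables are coded by marks on letters.

**Lemma 10.** Let $\chi$ be a $\text{GQMSO}^+$ formula with constants in $[-K,K]$. There is $D$ such that for every $a$ there is $q$, independent of $\gamma$, for which $\rho\approx^{a,a+D}_q\rho'$ implies that $\rho$ and $\rho'$ agree on $\chi$.

*Proof.* First let $\chi$ be a GQMSO sentence. Call rows $-a,\dots,a$ the *core*. At metric depth $0$ we can take $D=0$, since the cores have the same type and the remaining letters agree.

For the induction step, let $\rho\approx^{a,b}_q\rho'$ with $b\ge a+2K$. Label both words by the innermost blocks of $\chi$, whose rank is at most some $q_0\le q$.

A position outside rows $-(a+K),\dots,a+K$ is more than $K$ away from the whole core. By composition, it gets the same labels in both words.

A position in rows $-(b-K),\dots,b-K$ is more than $K$ away from everything outside the window. The prefix and suffix outside the window have the same letters in both words. So each label of such a position is given, in both words, by one formula of rank $q_0$ on the window.

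The labelled words thus satisfy $\approx^{a+K,\,b-K}_{q-q_0}$, and the induction hypothesis applies.

On marked words, distance atoms and GQMSO formulae with free first-order variables are GQMSO sentences. Boolean operations are immediate. For $\exists x\,\chi$, let $D$ work for $\chi$. We show that $2D$ works. Take a witness $x$ in $\rho$.

- If $x$ lies outside rows $-(a+D),\dots,a+D$, choose the same position in $\rho'$. The marked words satisfy $\approx^{a,a+D}_q$.
- Otherwise, equality of the window types gives a position of $\rho'$ in the same row such that the marked words satisfy $\approx^{a+D,a+2D}_{q-1}$.

For $q$ large enough, the induction hypothesis applies in both cases. ∎

### 5.2 Retiming Away from a Sparse Set

Fix a timed regular $\text{GQMSO}^+$ formula $\varphi(t)$ with constants in $[-K,K]$. Take $C,g$ from Lemma 4 and $D$ from Lemma 10, and put

$$r=K+2D,\qquad R=2C(2r+1)+2.$$

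Let $\Theta_0$ consist of the beats, their predecessors and the last position. Let $\Theta_{i+1}$ consist of $\mathrm{cl}_{2r}(\Theta_i)$ and the breaks, with respect to $g$, of each maximal factor avoiding $\mathrm{cl}_{2r}(\Theta_i)$. By Lemmas 2 and 3, every $\Theta_i$ is sparse and definable in $\text{UMSO}[\mathsf{beat}]$.

**Lemma 11.** Let $s$ be a timestamp of $\rho$ such that no position of $\Theta_R$ has a timestamp in $s+\{-r,\dots,r\}$. Let $\eta>0$ be such that distinct elements of $G=\{\tau_1,\dots,\tau_n\}+\mathbb Z$ are more than $3\eta$ apart. Let $\rho^0,\rho^1$ be retimings of $\rho$ that move each timestamp by less than $\eta$. Suppose that their $K$-comparisons differ only on pairs whose $\rho$-timestamps both lie in $s+\{-K,\dots,K\}$. Then $\varphi$ has the same truth values in $\rho^0$ and $\rho^1$.

*Proof.* Fix a position $t$. Throughout, $k$ ranges over $-r,\dots,r$.

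**Step 1: finding factors to copy.** In this step, timestamps are those of $\rho$. For $i\le R$, let $J_i$ be the largest open interval containing $s$ such that no $J_i+k$ contains a timestamp of $\Theta_i$. These intervals decrease with $i$, and their endpoints lie in $G$. The factor from a beat to just before the next beat, or to the end of the word, lasts less than one time unit and has both ends in $\Theta_0$. So $J_0$ has length less than $1$.

Let $S$ be the union of $\{t\}$ and the sets given by Lemma 4 for $\rho^0$ and $\rho^1$. A position in $J_0+k$ stays there in both retimings. So the intervals $J_0+k$ together contain at most $R-1$ elements of $S$. Choose $i<R$ such that no $(J_i\setminus J_{i+1})+k$ contains an element of $S$. Write $J_{i+1}=(\alpha,\beta)$, and let $v_k$ be the factor in $J_{i+1}+k$.

Suppose that $v_k$ is nonempty. It avoids $\Theta_{i+1}$, so it lies in a maximal factor $u_kv_ku'_k$ avoiding $\mathrm{cl}_{2r}(\Theta_i)$, and it contains no break of that factor. Lemma 3 gives a prefix $e_k$ of $u'_k$ with

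$$g(u_kv_ke_k)=g(u_k),\qquad g(e_kv_ku'_k)=g(u'_k).\tag{4}$$

The endpoints of $J_i+k$ have the form $\tau_\theta+c$ with $\theta\in\Theta_i$ and $|c|\le2r$. The two ends of the word lie in $\Theta_0$, hence outside $J_i+k$. So the first and last positions in $J_i+k$ belong to $\mathrm{cl}_{2r}(\Theta_i)$. It follows that $u_k$ and $u'_k$ lie in $(J_i\setminus J_{i+1})+k$ and avoid $S$.

If $v_k$ is empty, let $e_k$ be empty too.

**Step 2: copying.** Modulo $1$, the two margins $(\alpha+\eta,\alpha+2\eta)$ and $(\beta-2\eta,\beta-\eta)$ contain no timestamp of $\rho^0$ or $\rho^1$. For $N$ to be chosen later, replace each $v_k$ in $\rho^0$ by

$$(v_ke_k)^N\,v_k\,(e_kv_k)^N.$$

Number the copies of $v_k$ from $-N$ to $N$, so that copy $0$ is the original. To time the inserted factors, divide each margin into $2N$ consecutive open slots, one for each factor, and translate the slots by $k$.

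A copy of $v_k$ is timed by rescaling $(\alpha,\beta)+k$ affinely onto its slot, starting from the timestamps in $\rho^0$. A copy of $e_k$ is timed by rescaling $J_0+k$, starting from the timestamps in $\rho$. Each nonempty $v_k$ or $e_k$ begins with a positive delay, so all bits are preserved.

Call the resulting word $\xi$. Let $\xi_0$ be obtained by making the same insertions, with the same timestamps, into $\rho^1$. By (4) and Lemma 4(b),

$$\xi,t\models\varphi\iff\rho^0,t\models\varphi,\qquad\quad \xi_0,t\models\varphi\iff\rho^1,t\models\varphi.\tag{5}$$

For $j\ne0$, let $\xi_j$ be the retiming of $\xi$ in which copy $j$ of every $v_k$ is rescaled from $\rho^1$ instead of $\rho^0$.

**Step 3: the copies are indistinguishable.** Define rows using $\gamma=\alpha+\eta$. All the words $\xi,\xi_j$ have the same rows, and the copies of $v_k$ lie in row $k$. For every $j$, including $0$, the $K$-comparisons of $\xi_j$ differ from those of $\xi$ only within copy $j$, in rows $-K,\dots,K$.

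If $t$ lies in some $v_k$ with $|k|\le K+D$, let $t_j$ be its copy number $j$, and put $a=K+D$. Otherwise put $t_j=t$ and $a=K$. In both cases $a+D\le r$.

Cut the $(a+D)$-window into pieces according to the fractional part of $\tau_x-\gamma$. Between different pieces, order and comparisons are determined by the rows and by the order of the pieces. By composition, the $q$-types of pieces form a finite monoid under juxtaposition. The window of $(\xi_j,t_j)$ is

$$(VE)^{N+j}\;V'\;(EV)^{N-j}\;X.$$

Here $V$ is one copy of the factors $v_k$ across the rows of the window, $E$ is one copy of the factors $e_k$, $V'$ is the retimed and possibly marked copy, and $X$ is the rest. Up to isomorphism, these four pieces do not depend on $j$. The window of $(\xi,t_j)$ has the same form, with $V'$ not retimed.

Take $q$ from Lemma 10, and choose $\pi\ge1$ such that all $\pi$-th powers in this monoid are idempotent. If $N$ and $j$ are multiples of $\pi$ and $|j|<N$, then the type of each window equals its type for $j=0$. Lemma 10 gives

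$$\xi,t_j\models\varphi\iff\xi,t\models\varphi,\qquad\quad\xi_j,t_j\models\varphi\iff\xi_0,t\models\varphi.\tag{6}$$

**Step 4: some copy is not inspected.** Take $N=\pi(C(2r+1)+2)$. The set given by Lemma 4 for $\xi$ has at most $C(2r+1)$ elements in rows $-r,\dots,r$. So for some multiple $j$ of $\pi$ with $0<j<N$, it avoids copy $j$ of every $v_k$. By Lemma 4(a), $\xi$ and $\xi_j$ agree on $\varphi$ at $t_j$. Together with (5) and (6), this proves the lemma. ∎

Put $\Theta=\Theta_{R+1}$.

**Lemma 12.** Suppose that two timed words have the same letters, bits and set $\Theta$, and the same $2r$-comparisons on all pairs meeting $\Theta$. Then $\varphi$ has the same truth values in both.

*Proof.* Join the two vectors of timestamps by a line segment. A sign that agrees at both ends is constant along the segment. So all words on the segment have the same bits, and the same $2r$-comparisons on pairs meeting $\Theta$. By induction they have the same beats and the same sets $\Theta_0,\dots,\Theta_{R+1}$. It suffices to show that the truth values of $\varphi$ are locally constant on the segment.

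Let $\rho$ be a word on the segment, with timestamps $\tau$, and choose $\eta$ for it as in Lemma 11. Let $\tau+\delta$ be another point of the segment, with $|\delta(x)|<\eta$ for all $x$. Call two positions *aligned* if their $\rho$-timestamps differ by an integer. For $0\le m\le n$, put $\delta^m(x)=\delta(y)$, where $y$ is the last position $\le\min(x,m)$ aligned with $x$. If there is no such position, put $\delta^m(x)=0$.

Simultaneous positions get equal values, so each $\tau+\delta^m$ is a retiming of $\rho$. Also $\delta^0=0$ and $\delta^n=\delta$. We compare $\tau+\delta^{m-1}$ with $\tau+\delta^m$. They differ by a common translation of the positions $\ge m$ aligned with $m$. If no $K$-comparison changes, then $\varphi$ does not change.

Otherwise, every changed pair $x<y$ is aligned with $m$ and satisfies $x<m\le y$ and $\tau_y-\tau_x\le K$. So both its timestamps lie in $\tau_m+\{-K,\dots,K\}$. Let $p$ be the last position before $m$ aligned with it. Then $\tau_m-\tau_p\le K$ and $\delta(p)\ne\delta(m)$.

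The $K$-comparison of $(p,m)$ thus varies along the segment, so $m\notin\Theta$. Since bits are constant on the segment, we also have $\tau_p<\tau_m$, and hence $\tau_{m-1}<\tau_m$. If some position of $\Theta_R$ had a timestamp in $\tau_m+\{-r,\dots,r\}$, then $m$ would belong to $\mathrm{cl}_{2r}(\Theta_R)\subseteq\Theta$. So there is none, and Lemma 11 applies with $s=\tau_m$. ∎

*Proof of Theorem 3.* Let $\Theta$ be $d$-sparse. Let $\Psi$ be a finite list of unary $\text{UMSO}[\mathsf{beat}]$ formulae recording the following data at a position $x$:

- its letter, its bit, and whether $x\in\Theta$;
- its $2r$-comparison with the $j$-th element of $\Theta$ from $x$ in either direction, for each $j\le d(2r+1)$.

Such a list exists by Lemma 2. All further elements of $\Theta$ are more than $2r$ away from $x$. So by Lemma 12, the untimed sequence of $\Psi$-values determines the sequence of $\varphi$-values.

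By Lemma 1 and the hypothesis on $\varphi$, a timed automaton accepts the words annotated with both $\Psi$ and $\varphi$. Erasing timestamps gives a regular language $U$. Now $\varphi(t)$ holds iff there is a set $P$ containing $t$ such that the sequence of $\Psi$-values, annotated with $P$, lies in $U$. This is an MSO formula over the predicates $\Psi$, hence a formula of $\text{UMSO}[\mathsf{beat}]$. Lemma 1 translates it into $\text{EMITL}[\mathsf{beat}]$. ∎

### 5.3 The Beat Is Necessary

*Proof of Theorem 4.* The alphabet is $\{a,b\}$. Let $\kappa(x)$ be the letter at $f(x)$, or $\bot$ if $f(x)$ is undefined. Call $x$ a *head* if it is the first or last position, or if $\kappa(x)\ne\kappa(x-1)$. The sentence $\chi$ says:

> Position $2$ is a head, $f(1)$ is defined, and whenever $f(x)$ is defined, it is the second head strictly after $x$.

A block can refer to $y=f(x)$ through $\exists y'\in x+[0,1)\ \exists y\in x+[1,\infty)$ with $y=y'+1$. So $\chi$ is in GQMLO and has metric depth two.

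**A deterministic automaton.** Put $m_0=1$, $m_1=2$ and $m_{j+2}=f(m_j)$. We claim that $\chi$ holds iff, for some $n\ge2$:

1. $m_0<\dots<m_n$, the position $m_n$ is last, and $f(m_{n-1})$ is undefined;
2. $\tau_{m_{j+2}}-\tau_{m_{j+1}-1}\ge1$ for all $j\le n-2$;
3. the letters at $m_2,\dots,m_n$ alternate.

Given condition 1, condition 2 says that the monotone function $f$ is constant on each $[m_j,m_{j+1})$, $j\le n-2$. The three conditions therefore make the $m_j$ exactly the heads, and $\chi$ follows.

Conversely, assume $\chi$. Then $f$ is undefined from the penultimate head onwards. It is defined before that head, because $\kappa$ changes there. So the heads are the $m_j$, and the three conditions hold.

A deterministic timed automaton checks these conditions. It keeps clocks for the two latest $m_j$, for the predecessor of the latest one, and for the previous position.

**Inexpressibility.** Let $N$ be odd. Let $\rho$ have alternating letters, and divide its positions into consecutive groups $B_0,\dots,B_n$. The groups $B_0$ and $B_n$ are singletons, and the others have $N$ positions each. Give $B_j$ distinct timestamps in $[0.7j,\ 0.7j+0.1]$. Then $m_j$ is the first position of $B_j$, and $\rho\models\chi$.

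Obtain $\rho'$ by transferring the last position of the middle group to the next group, and retiming that group accordingly. Two consecutive $m_j$ now carry the same letter, so $\rho'\not\models\chi$.

We show by induction that every unary UMSO formula has constants $H,p$ with the following property. For all large $n$ and $N$, its truth values agree in $\rho$ and $\rho'$, and are $p$-periodic on the zone $B_H\cdots B_{n-H}$. This is clear for letters and bits.

Suppose that it holds for the predicates in an otherwise untimed formula $\theta$. Both words then carry the same labelling, which is periodic on a zone. There are finitely many types, so there is a multiple $p'$ of the period with the following property: lengthening or shortening by $p'$ a periodic stretch of at least $2p'$ positions preserves its type. If $\theta$ is unary, this gives the claim with $H+1$ and $p'$.

Now consider a predicate (3) with body $\theta(x,y)$. Its mirror image is treated symmetrically. Let $x$ be at least $2c+3$ groups inside the zone. Any witness $y$ is then more than one full group from the end of the zone. If $y>x+3p'$, then $y-p'$ is also a witness. On the other hand, for large $N$, every position in $[x,x+3p']$ is within time $0.8$ of $x$ in both words.

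So at these positions the predicate is equivalent to "$\theta(x,y)$ holds for some $y\in[x,x+3p']$". This condition is periodic and the same in both words. Every other $x$ is more than $c$ away from all retimed positions when $n$ is large, so its value agrees too. This completes the induction.

Hence no UMSO formula defines the language of $\chi$. By Lemmas 1 and 7, no EMITL formula does. ∎

## 6 Conclusion and Discussion

**Conclusion.** The non-adjacent automata and logics of [9] define exactly the EMITL properties, and their first-order fragment is Q2MLO. This class contains every timed regular modality given by a single block. With the beat, it contains every timed regular property of GQMSO and of FO[<,+1].

**Discussion.** Our proofs concern finite words and expressive power. We claim no bounds on formula size, and we do not address Question 1 of [9], on automata with resets in loops. Three further questions remain.

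1. How much more succinct is NA-PnEMTL than EMITL?
2. Is every timed regular formula of FO[<,+1] expressible in $\text{Q2MLO}[\mathsf{beat}]$? Our proof of Theorem 3 uses set quantifiers.
3. Does Theorem 3 hold for infinite words? Lemma 12 uses finitely many local retimings.
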